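\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lh}{\Lambda_h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\dv}{\operatorname{div}}

\title{Rotation thresholds and optimal convergence rates for
Navier--Stokes equations with fractional horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantify the stabilizing effect of a Coriolis force of strength $\Omega$ on the three-dimensional Navier--Stokes equations with horizontal dissipation of order $2\alpha$, $0<\alpha\le1$, and no vertical dissipation. Let $s_c=5/2-2\alpha$. For every $s>s_c$, data of size $c|\Omega|^{\theta}(\log|\Omega|)^{-3/2}$ in $H^s$ generate global solutions whose norm never doubles, with an explicit $\theta>0$. Conversely, data of size $O(|\Omega|^{\bar\theta})$, where $\bar\theta=\min\{(s-s_c)/(2\alpha),1/2\}$, can be amplified by any prescribed factor. The two exponents coincide for all $s>1/2$ when $\alpha=1$, and outside an explicit bounded interval of $s$ when $\alpha<1$. We also determine the rate of convergence to the linear Stokes--Coriolis flow in the whole well-posedness range, without spectral localization. For $H^s$ data and $\sigma\le s$, the rate in $H^\sigma$ is $|\Omega|^{-\min\{1,s-\sigma\}/2}$, and it is optimal on bounded sets of data. The proofs combine short-time Strichartz estimates in moving frames, a modified energy that removes the leading interaction near the vertical frequency axis, and a bilinear estimate for damped inertial waves.
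\end{abstract}

\section{Introduction}

We study rapidly rotating incompressible flows in $\R^3$ whose dissipation acts only in the horizontal variables. Two questions are addressed: how large an initial velocity a given rotation rate can control, and how close the resulting solution is to the linear flow.

Write $x=(x_h,x_3)$ and $\Lh=(-\Delta_h)^{1/2}$. For $\nu>0$, $0<\alpha\le1$ and $\Omega\in\R$, the equations are
\begin{equation}\label{NSC}
 \partial_tu+\nu\Lh^{2\alpha}u+\Omega e_3\times u+u\cdot\nabla u+\nabla p=0,
 \qquad \dv u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Initial data are always real and divergence-free. The dilation $u\mapsto\lambda^{2\alpha-1}u(\lambda^{2\alpha}t,\lambda x)$ replaces $\Omega$ by $\lambda^{2\alpha}\Omega$ and leaves the $\dot H^{s_c}$ norm unchanged, where $s_c=5/2-2\alpha$. Feng, Wang and Wu \cite{FWW} showed that, for $s>0$, the problem is well-posed in $H^s$ exactly when
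\begin{equation}\label{range}
 0<\alpha<1,\ \ s\ge s_c,\qquad\text{or}\qquad \alpha=1,\ \ s>\tfrac12 .
\end{equation}
We assume \eqref{range} throughout and strengthen the rapid-rotation part of their theorem in two ways.

\begin{itemize}
\item \emph{A threshold that depends only on the norm.} For $s>s_c$, data up to an explicit power of $|\Omega|$ give global solutions with a uniform bound. The power is optimal for this bound at every regularity when $\alpha=1$. For each $\alpha<1$ it is optimal near the critical index and for $s\ge3-3\alpha/2$.
\item \emph{The exact convergence rate.} For arbitrary $H^s$ data, including the critical case, the solution differs from the linear flow by $O(|\Omega|^{-1/2})$ in $H^{s-1}$. Neither the exponent nor the space can be improved uniformly on bounded sets.
\end{itemize}

\subsection{Related work}

Let $\PP$ be the Leray projector. Put $S_\Omega(t)=e^{-\nu t\Lh^{2\alpha}}e^{-t\Omega\PP(e_3\times\cdot)}$ and
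\[
 \|f\|_{X^\sigma}=\sup_t\|f(t)\|_{H^\sigma}+\sqrt\nu\,\|\Lh^\alpha f\|_{L^2_tH^\sigma}.
\]
The closest result is \cite[Theorem~1.1]{FWW}. We use the following parts of it, valid under \eqref{range}.
\begin{enumerate}
\item[(a)] Each $u_0\in H^s$ has a unique local solution in $C_tH^s\cap X^s$. On compact subintervals of its lifespan it depends continuously on $u_0$ in this space.
\item[(b)] If $\|u_0\|_{H^s}\le c\nu$, the solution is global and $\|u\|_{X^s}\le C\|u_0\|_{H^s}$, uniformly in $\Omega$.
\item[(c)] For fixed $u_0$ and large $|\Omega|$ the solution is global, and $\|u-S_\Omega u_0\|_{X^s}\to0$ as $|\Omega|\to\infty$.
\end{enumerate}
The threshold in (c) depends on the frequency profile of $u_0$. A rate $|\Omega|^{-\gamma}$, $\gamma<1/2$, is obtained in \cite{FWW} when $\widehat u_0$ has compact support away from the vertical axis. For $\alpha=1$, global existence under fast rotation goes back to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}. Ngo \cite{Ngo} allowed the horizontal viscosity to be a small power of $|\Omega|^{-1}$.

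Thresholds in terms of a norm are known for the full Laplacian. Iwabuchi and Takada \cite{IT} proved global existence when $\|u_0\|_{\dot H^s}\le c|\Omega|^{(s-1/2)/2}$ and $1/2<s<3/4$. Koh, Lee and Takada \cite{KLT2} extended the range to $s<9/10$. Charve \cite{Charve} gives recent results of this kind, with rates, in the presence of a two-dimensional background. These arguments use smoothing in all directions. In \eqref{NSC} the term $u_3\partial_3u$ loses a derivative, so the dispersive estimates have to be proved for a quasilinear equation.

Several of our tools adapt known ideas. The $t^{-1}$ decay of inertial waves is due to Koh, Lee and Takada \cite{KLT1}, and its refinement to small cubes follows Klainerman and Tataru \cite{KT}. Strichartz estimates on frequency-dependent time intervals appear in \cite{BC,Tataru,KochTz}. The modified energy is a normal form \cite{Shatah}, used in the manner of \cite{HITW}. Trace estimates for the nonlinearity and the potential $Q$ below are used as in \cite{FWW}, and differences are estimated one derivative below the solution as in \cite{Iftimie,FWW}. Our examples combine data varying slowly in $x_3$ \cite{CG} with the classical growth mechanism of flows depending on two variables; see \cite{BT}.

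\subsection{Main results}

Set
\begin{equation}\label{theta}
 R=\frac{|\Omega|}{\nu},\qquad \delta=s-s_c,\qquad
 \bar\theta=\min\Big\{\frac{\delta}{2\alpha},\frac12\Big\},\qquad
 \theta=\min\Big\{\bar\theta,\frac{2\delta+1}{4+2\alpha}\Big\}.
\end{equation}

\begin{theorem}[Global existence below the threshold]\label{thm:global}
Let $0<\alpha\le1$ and $s>s_c$. There is $c=c(\alpha,s)>0$ such that, if $R\ge2$ and
\[
 \|u_0\|_{H^s}\le c\,\nu\,R^{\theta}(\log R)^{-3/2},
\]
then the solution of \eqref{NSC} is global and
\begin{equation}\label{bound}
 \|u(t)\|_{H^s}^2+2\nu\int_0^t\|\Lh^\alpha u\|_{H^s}^2\,d\tau\le2\|u_0\|_{H^s}^2,\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{theorem}[Amplification above the threshold]\label{thm:growth}
Assume \eqref{range}. For every $B\ge1$ there is $C=C(\alpha,s,B)$ with the following property. Whenever $R\ge2$, there are a nonzero $u_0\in C_c^\infty$ and $t_*>0$ such that the solution is smooth on $[0,t_*]$ and
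\[
 \|u_0\|_{H^s}\le C\nu R^{\bar\theta},\qquad \|u(t_*)\|_{H^s}\ge B\|u_0\|_{H^s}.
\]
\end{theorem}

\begin{theorem}[Optimal rate of convergence]\label{thm:rate}
Assume \eqref{range} and let $\sigma\le s$.
\begin{enumerate}
\item[\textup{(i)}] For every $E>0$ there are $C$ and $R_0$, depending only on $\alpha,s,E$, such that every global solution with $\|u\|_{X^s}\le\nu E$ and $R\ge R_0$ satisfies
\[
 \|u-S_\Omega u_0\|_{X^\sigma}\le C\nu R^{-\frac12\min\{1,s-\sigma\}} .
\]
\item[\textup{(ii)}] For every sufficiently small $\varepsilon>0$ there is $c>0$ such that, for all large $R$, some datum with $\|u_0\|_{H^s}\le\varepsilon\nu$ satisfies
\[
 \sup_{t\ge0}\|u(t)-S_\Omega(t)u_0\|_{H^\sigma}\ge c\nu R^{-\frac12\min\{1,s-\sigma\}} .
\]
The lower bound $c\nu R^{-1/2}$ is attained by data of the same size with spectrum in $\{|\xi|\le3,\ |\xi_h|\ge1\}$.
\end{enumerate}
\end{theorem}

Part (i) applies to every $u_0\in H^s$ once $R$ is large, with $\nu E=3\|u_0\|_{H^s}$. For $s>s_c$ this follows from Theorem~\ref{thm:global}, and the required rotation depends only on the norm. For $s=s_c$ it follows from (c). Applying (i) with $s+1$ in place of $s$ extends the localized estimate of \cite{FWW} to $\gamma=1/2$, with no separation from the vertical axis. By (ii), that estimate fails for $\gamma>1/2$.

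\begin{remark}[The sharp cases]
We have $\theta=\bar\theta$ unless $\alpha/(2-\alpha)<\delta<(1+\alpha)/2$. This interval is empty for $\alpha=1$, so the threshold exponent for the horizontal Laplacian is $\min\{(2s-1)/4,1/2\}$ for all $s>1/2$. For $s\ge3-3\alpha/2$, and hence in $H^3$ for every $\alpha$, the threshold is $(\nu|\Omega|)^{1/2}$ up to a logarithm. In that range one may take $\nu=|\Omega|^{-a}$ with any $0\le a<1$, for arbitrary fixed data and large $|\Omega|$.
\end{remark}

\begin{remark}[What is not proved]
For $\alpha<1$ and $\alpha/(2-\alpha)<\delta<(1+\alpha)/2$ we do not determine the threshold exponent. It lies between $\theta$ and $\bar\theta$, which differ by at most $(1-\alpha)/(4+2\alpha)$. We also do not know whether the logarithm is needed. Theorem~\ref{thm:growth} excludes a uniform bound such as \eqref{bound}; it does not assert blow-up. The data in Theorems~\ref{thm:growth} and~\ref{thm:rate}(ii) depend on $\Omega$.
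\end{remark}

\subsection{Outline of the proof}

For Theorem~\ref{thm:global} we estimate the dyadic block of frequency $\lambda$ in $L^2_tL^\infty_x$ on intervals of length $\lambda^{-2\alpha}$. Transport by lower frequencies is removed by local Galilean changes of frame. This costs a factor which disappears at $\alpha=1$ and produces the last term in \eqref{theta}. Summing over the time intervals requires horizontal dissipation, which degenerates near the vertical frequency axis. There, however, the waves oscillate at the frequencies $\pm\Omega$, and three such frequencies cannot cancel. A cubic correction of the energy therefore replaces the nonlinear flux by one that vanishes to second order on the axis, and this flux can be summed.

For Theorem~\ref{thm:rate}(i), a bilinear estimate shows that the linear flow solves \eqref{NSC} up to an error $O(|\Omega|^{-1/2})$. A stability estimate in $H^{s-1}$, global in time, then gives the rate. The lower bounds come from columnar flows, which are so long in $x_3$ that rotation hardly disperses them.

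Section~\ref{sec:prelim} collects product and linear estimates. Theorem~\ref{thm:global} is proved in Section~\ref{sec:global} and Theorem~\ref{thm:rate}(i) in Section~\ref{sec:rate}. Section~\ref{sec:sharp} contains the examples.

\section{Preliminaries and linear estimates}\label{sec:prelim}

Replacing $u$ by $\nu^{-1}u(t/\nu,x)$, and reflecting $x_1$ if necessary, we assume from now on that $\nu=1$ and $\Omega=R\ge2$. Implicit constants never depend on $\Omega$ or on the time interval.

Let $P_\lambda$, $\lambda\in2^{\mathbb Z}$, be a homogeneous Littlewood--Paley decomposition with real radial symbols, and let $f_\lambda=P_\lambda f$. A tilde indicates a sum over boundedly many neighboring blocks; inside a norm it indicates the sum of their norms. On a time interval we put
\[
 \|f\|_{\cD}=\|\Lh^\alpha f\|_{L^2L^2},\qquad
 \|f\|_{\cV}=\|\Lh^{\alpha/2}f\|_{L^4L^2},\qquad X=X^0 .
\]
Then $\|f\|_\cV\le\|f\|_X$. The norms $\cD^s$ and $\cV^s$ are those of $\la D\ra^sf$. We write $\|F\|_{X^*}$ for the supremum of $|\int\la F,\phi\ra\,dt|$ over $\|\phi\|_X\le1$. The symbol of $\PP$ is $\mathsf P(\xi)$.

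If $a\cdot\xi=0$, then
\begin{equation}\label{null}
 |a\cdot\eta|\le|a|\frac{|\xi\times\eta|}{|\xi|},\qquad
 |\xi\times\eta|\lesssim\max\{|\xi|,|\eta|\}\min\{|\xi|,|\eta|,|\xi_h|+|\eta_h|\}.
\end{equation}
For frequencies $\eta_j$ with sum zero, $\kappa$ denotes $\max_j|\eta_{j,h}|$. In the case of three frequencies, with smallest modulus $\mu$ and largest modulus $\lambda$, all cross products agree up to sign. Hence
\begin{equation}\label{null3}
 |\eta_1\times\eta_2|\lesssim\lambda\min\{\mu,\kappa\}\le\lambda\,\mu^{1-\alpha}\kappa^\alpha .
\end{equation}
In physical space we use that a divergence-free block satisfies $f_3=\dv_hQf$, where $Qf=\nabla_h\Delta^{-1}f_3-\partial_3\Delta^{-1}f_h$ is a multiplier of order $-1$.

\subsection{Product estimates and the energy flux}

Let $\varrho(\xi)=|\xi|^{s_c}$ if $\alpha<1$, and $\varrho(\xi)=\la\xi\ra^s$ if $\alpha=1$.

\begin{lemma}\label{lem:product}
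One has
\begin{align}
 \|(|D|^{1-\alpha}f)g\|_2&\lesssim\|\Lh^{\alpha/2}\varrho(D)f\|_2\|\Lh^{\alpha/2}g\|_2,\label{prod1}\\
 \|(P_{\le\mu}f)g\|_2+\|P_{\le\mu}(fg)\|_2&\lesssim\mu^{3/2-\alpha}\|\Lh^{\alpha/2}f\|_2\|\Lh^{\alpha/2}g\|_2 .\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
The horizontal embeddings $\dot H^{1-\alpha/2}\subset L^{4/\alpha}$ and $\dot H^{\alpha/2}\subset L^{4/(2-\alpha)}$ give
\[
 \|Fg\|_2\lesssim\|\Lh^{1-\alpha/2}F\|_{L^\infty_3L^2_h}\|\Lh^{\alpha/2}g\|_2 .
\]
Now use Cauchy--Schwarz in $\xi_3$. For \eqref{prod1} we need only that $|\xi_h|^{2-2\alpha}\int|\xi|^{2-2\alpha}\varrho^{-2}d\xi_3$ is bounded, which follows from \eqref{range}. For the first term of \eqref{prod2} the same step gives $\mu^{1-\alpha}\mu^{1/2}$. For the second, place $fg$ in $L^1_3L_h^{2/(2-\alpha)}$ and apply Bernstein's inequality.
\end{proof}

The right sides depend only on the moduli of the Fourier transforms. Since $\kappa\le|\eta_{2,h}|+|\eta_{3,h}|$, estimate \eqref{prod1} gives
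\begin{equation}\label{tri}
 \int\!\!\int_{\eta_1+\eta_2+\eta_3=0}|\eta_1|^{1-\alpha}\kappa^\alpha
 |\widehat f(\eta_1)||\widehat g(\eta_2)||\widehat h(\eta_3)|\,dt
 \lesssim\|\varrho(D)f\|_\cV\big(\|g\|_\cV\|h\|_\cD+\|g\|_\cD\|h\|_\cV\big).
\end{equation}

Let $m(\eta)$ be a trilinear form on $\mathbb C^3$, defined for $\eta_1+\eta_2+\eta_3=0$ and invariant under simultaneous permutations of frequencies and arguments. Put
\[
 \cT_m(f,g,h)=\int m(\eta)[\widehat f(\eta_1),\widehat g(\eta_2),\widehat h(\eta_3)],\qquad \cT_m(u)=\cT_m(u,u,u).
\]
We write $m\in\Sigma_k$ if $m$ is smooth where all $\eta_j\ne0$, vanishes to order $k$ on the set $\mathcal A=\{\eta_{1,h}=\eta_{2,h}=0\}$, and satisfies
\begin{equation}\label{symbol}
 |\partial_{\eta_1}^\beta\partial_{\eta_2}^{\beta'}m|\lesssim\la\eta_2\ra^{2s}|\eta_1|^{1-|\beta|}|\eta_2|^{-|\beta'|}
 \qquad\text{for }|\eta_1|\lesssim|\eta_2|\sim|\eta_3| .
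\end{equation}
If $m\in\Sigma_1$, the mean value theorem gives $|m|\lesssim\la\lambda\ra^{2s}\min\{\mu,\kappa\}$. By \eqref{prod1},
\begin{equation}\label{flux}
 |\cT_m(u)|\lesssim\|\Lh^{\alpha/2}u\|_{H^s}\cdot\|\Lh^{\alpha/2}u\|_{H^s}\|\Lh^\alpha u\|_{H^s}.
\end{equation}
If $s$ in \eqref{symbol} is replaced by a larger index, only the last two norms change.

\begin{lemma}\label{lem:flux}
Let $\varpi$ be real and even, with $|\partial^\beta\varpi|\lesssim\la\xi\ra^{2s}|\xi|^{-|\beta|}$. Then $\la u\cdot\nabla u,\varpi(D)u\ra=\cT_m(u)$ for real divergence-free $u$, with $m\in\Sigma_1$. If $\varpi$ vanishes on the vertical axis, then $m\in\Sigma_2$.
\end{lemma}

\begin{proof}
If $\{j,k,l\}=\{1,2,3\}$, then $\mathsf P(\eta_j)\eta_k=-\mathsf P(\eta_j)\eta_l$. Symmetrization therefore gives a constant multiple of
\[
 \sum_{\{j,k,l\}=\{1,2,3\}}\big(a_j\cdot\mathsf P(\eta_j)\eta_k\big)(a_k\cdot a_l)\big(\varpi(\eta_l)-\varpi(\eta_k)\big).
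\]
For $j=1$, the factor $|\eta_1|/|\eta_2|$ needed in \eqref{symbol} comes from $\varpi(\eta_1+\eta_2)-\varpi(\eta_2)$. For $j\ne1$, write the first factor with $\mathsf P(\eta_j)\eta_1$. The first factor always vanishes on $\mathcal A$. So does the last one if $\varpi$ vanishes on the axis.
\end{proof}

\subsection{Dispersive and bilinear estimates}

Let $\omega(\xi)=\xi_3/|\xi|$. On $\xi^\perp$ one has $\mathsf P(\xi)(e_3\times a)=\omega(\xi)\,\xi\times a/|\xi|$. Hence, on divergence-free fields,
\[
 S_\Omega(t)=\sum_\pm e^{-t\Lh^{2\alpha}}e^{\pm it\Omega\omega(D)}\PP_\pm ,
\]
where the projections $\PP_\pm$ have smooth symbols of degree zero. A function of the form $e^{-t\Lh^{2\alpha}}e^{\pm it\Omega\omega(D)}f(0)$ will be called a \emph{damped wave}. Since $\alpha\le1$, the first factor is a contraction on every $L^p$.

\begin{lemma}\label{lem:strichartz}
Let $\Pi$ have symbol $\psi(\xi/\lambda)\psi_1((\xi-\xi^*)/\mu)$, where $\psi\in C_c^\infty(\R^3\setminus\{0\})$, $\psi_1\in C_c^\infty$ and $\mu\lesssim\lambda$. Then
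\begin{align}
 \|\Pi e^{\pm it\Omega\omega(D)}f\|_{L^4L^4}&\lesssim(\mu\lambda^2/\Omega)^{1/4}\|f\|_2,\label{S4}\\
 \|\widetilde P_\lambda e^{\pm it\Omega\omega(D)}f\|_{L^2(J)L^\infty}&\lesssim\lambda^{3/2}\Omega^{-1/2}\log^{1/2}(2+\Omega|J|)\|f\|_2 .\label{S2}
\end{align}
If $z=S_\Omega(t)z(0)+\int_0^tS_\Omega(t-\tau)\PP F\,d\tau$, then
\begin{equation}\label{S3}
 \|z_\lambda\|_{L^3L^6}\lesssim\lambda\Omega^{-1/3}\big(\|z_\lambda(0)\|_2+\|F_\lambda\|_{X^*}\big).
\end{equation}
\end{lemma}

\begin{proof}
We claim that the kernel of $\Pi e^{\pm it\Omega\omega(D)}$ is $O(\min\{\mu^3,\mu\lambda^2/(\Omega|t|)\})$. By scaling, take $\lambda=1$. In spherical coordinates $\omega=\cos\vartheta$. On the unit sphere, its Hessian in the frame $(e_r,e_\vartheta,e_\varphi)$ has the principal minors $-\sin^2\vartheta$ and $\cos^2\vartheta$. Near each point there is thus a plane on whose translates the Hessian is nondegenerate. After a finite partition of unity, two-dimensional stationary phase gives $O((\Omega|t|)^{-1})$ on each translate, uniformly in $x$. The factor $\psi_1$ preserves this bound, because its restrictions have Fourier transforms bounded in $L^1$. It also confines the remaining variable to an interval of length $O(\mu)$. This proves the claim.

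The $TT^*$ argument now gives \eqref{S4} by the Hardy--Littlewood--Sobolev inequality, and \eqref{S2} by Schur's test. For \eqref{S3}, let $\phi$ solve the backward adjoint equation with zero final value and source $\widetilde P_\lambda\PP H$. The claim and the Hardy--Littlewood--Sobolev inequality give $\|\phi\|_{L^3L^6}\lesssim\lambda^2\Omega^{-2/3}\|H\|_{L^{3/2}L^{6/5}}$. The energy identity gives $\|\phi\|_X^2\lesssim\|\phi\|_{L^3L^6}\|H\|_{L^{3/2}L^{6/5}}$. Estimate \eqref{S3} follows by duality.
\end{proof}

The logarithm in \eqref{S2} does not appear in the bilinear estimate.

\begin{lemma}\label{lem:bilinear}
Let $f,g$ be damped waves with frequencies of size $\lambda_1,\lambda_2$, and let $\mu=\min\{\lambda_1,\lambda_2,\lambda_3\}$. Then
\[
 \|P_{\lambda_3}(fg)\|_{L^2(0,\infty;L^2)}\lesssim\Omega^{-1/2}\mu^{1/2}\min\{\lambda_1,\lambda_2\}\|f(0)\|_2\|g(0)\|_2 .
\]
\end{lemma}

\begin{proof}
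If $\lambda_1\sim\lambda_2$, decompose both spectra into cubes of side $\mu$. Each cube for $f$ interacts with boundedly many cubes for $g$. Then \eqref{S4} and Cauchy--Schwarz give the result.

Suppose that $\lambda_1\le c\lambda_2$ with $c$ small, and rescale to $\lambda_1=1$, so that $\mu\sim1$. (The rescaling changes only the coefficient of the damping, which plays no role below.) For a fixed output frequency $\zeta$,
\[
 \widehat{fg}(t,\zeta)=\int_{|\xi|\sim1}e^{-td(\xi)+it\Omega\Phi(\xi)}H(\xi)\,d\xi,\qquad
 \Phi=\pm\omega(\xi)\pm\omega(\zeta-\xi),
\]
where $d\ge0$ and $H$ is a constant multiple of $\widehat f(0,\xi)\widehat g(0,\zeta-\xi)$. The first and second derivatives of $\omega(\zeta-\xi)$ are $O(c)$. We claim that, for every interval $J$,
\begin{equation}\label{sublevel}
 |\{|\xi|\sim1:\Phi(\xi)\in J\}|\lesssim|J| .
\end{equation}
Fix a small $c_1$, and then take $c\ll c_1^2$. Where $|\xi_h|\ge c_1$ we have $|\partial_3\Phi|\gtrsim c_1^2$, because $\partial_3\omega=|\xi_h|^2/|\xi|^3$. Where $|\xi_h|\le c_1$, the horizontal Hessian of $\Phi$ is uniformly definite on each horizontal disc. In polar coordinates about the extremal point of the disc, $|\partial_r\Phi|\gtrsim r$. Integration in $\xi_3$ in the first region, and against $r\,dr$ in the second, proves \eqref{sublevel}.

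For $k\in L^2(0,\infty)$, the integral $\int_0^\infty k(t)e^{-td+it\tau}dt$ is a Poisson average of its value at $d=0$. It is therefore bounded by $k^*(\tau)$, where $k^*$ is the Hardy--Littlewood maximal function of that value. By \eqref{sublevel} and the maximal theorem,
\[
 \Big|\int_0^\infty k\,\widehat{fg}(t,\zeta)\,dt\Big|
 \le\|H\|_2\Big(\int_{|\xi|\sim1}k^*(\Omega\Phi)^2d\xi\Big)^{1/2}\lesssim\Omega^{-1/2}\|H\|_2\|k\|_2 .
\]
Take the supremum over $\|k\|_2\le1$, square, and integrate in $\zeta$.
\end{proof}

\section{Global existence under rapid rotation}\label{sec:global}

In this section $s>s_c$. Until Section~\ref{subsec:close}, $u$ is a solution on $[0,T]$ that belongs to every Sobolev space. We write
\[
 E=\|u\|_{X^s},\qquad\lambda_*=\Omega^{1/(2\alpha)},\qquad\Gamma u_\lambda=\lambda^{-1}\nabla_hu_\lambda .
\]
Let $\mathcal I_\lambda$ consist of the intervals $[n\lambda^{-2\alpha},(n+1)\lambda^{-2\alpha}]\cap[0,T]$. Define
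\begin{align*}
 Z_\lambda&=\la\lambda\ra^{1-\alpha}\Big(\sup_{I\in\mathcal I_\lambda}\|u_\lambda\|_{L^2(I)L^\infty}+\|\Gamma u_\lambda\|_{L^2(0,T)L^\infty}\Big),& Z&=\sum_\lambda Z_\lambda,\\
 G_\lambda^2&=\sum_{I\in\mathcal I_\lambda}\|\Gamma u_\lambda\|_{L^\infty(I)L^2}^2,& G^2&=\sum_\lambda\la\lambda\ra^{2s}G_\lambda^2 .
\end{align*}
The quantity $G$ is finite because $u$ is $C^1$ in time with values in every $H^k$. Bernstein's inequality and the bound $\|\Gamma u_\lambda\|_2\lesssim\lambda^{-\alpha}\|\Lh^\alpha u_\lambda\|_2$ give
\begin{equation}\label{trivial}
 Z_\lambda\lesssim\la\lambda\ra^{1-\alpha-s}\lambda^{3/2-\alpha}E .
\end{equation}
In particular, $Z$ is continuous in $T$ and tends to zero with $T$.

\subsection{Cubic forms that vanish to second order}

\begin{lemma}\label{lem:second}
If $m(t)$ is bounded in $\Sigma_2$, then
\begin{equation}\label{second}
 \int_0^T|\cT_{m(t)}(u)|\,dt\lesssim Z(E^2+G^2).
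\end{equation}
Moreover, there is $c_0>0$ such that $Z\le c_0$ implies $G\lesssim E$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\cT_m(u_\mu,u_\lambda,u_{\lambda'})$ with $\mu\le\lambda\le\lambda'\lesssim\lambda$. After we insert slightly larger cutoffs, the symbol equals $\mu\la\lambda\ra^{2s}m'(\eta_1/\mu,\eta_2/\lambda)$. Here $m'$ is bounded in $C_c^\infty(\R^6)$ and vanishes to second order on $\mathcal A$. By Taylor's formula, $m'$ is a sum of quadratic monomials in the horizontal variables, multiplied by functions bounded in $C_c^\infty$. Write these functions as Fourier integrals. The form becomes $\mu\la\lambda\ra^{2s}$ times a superposition, of bounded total mass, of the integrals
\[
 \int(\Gamma^2f)gh,\qquad\int(\Gamma f)(\Gamma g)h,\qquad\int f(\Gamma^2g)h .
\]
Here $f,g,h$ are translated components of $u_\mu,u_\lambda,u_{\lambda'}$. The symbol $\Gamma$ is a horizontal derivative divided by the frequency of the block on which it acts.

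The first two integrals are bounded by
\[
 C\mu^{-\alpha}\|\Gamma u_\mu\|_\infty\big(\|\Lh^\alpha g\|_2\|h\|_2+\|g\|_2\|\Lh^\alpha h\|_2\big).
\]
This is immediate for the second. For the first, split $g$ and $h$ at horizontal frequency $\mu$, and move one derivative off $f$ in the term where both factors are low. Summing in $\lambda$ and then integrating in time gives a contribution $O(Z_\mu E^2)$.

One integration by parts turns the third integral into one of the second type and $\int f(\Gamma g)(\Gamma h)$. Decomposing time along $\mathcal I_\lambda$, we get
\[
 \mu\int_0^T\|u_\mu\|_\infty\|\Gamma u_\lambda\|_2\|\Gamma u_{\lambda'}\|_2\,dt
 \lesssim\mu\lambda^{-\alpha}\la\mu\ra^{\alpha-1}Z_\mu G_\lambda G_{\lambda'}\le Z_\mu G_\lambda G_{\lambda'}.
\]
Summation proves \eqref{second}.

Next put $y_\lambda(t)=\|\Gamma u_\lambda\|_2^2$. Then
\[
 G_\lambda^2\lesssim y_\lambda(0)+\int_0^T(\lambda^{2\alpha}y_\lambda+|y_\lambda'|)\,dt .
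\]
The Coriolis term does not contribute to $y_\lambda'$. The dissipative term and $\lambda^{2\alpha}y_\lambda$ are bounded by $C\|\Lh^\alpha u_\lambda\|_2^2$. To estimate the weighted sum of the moduli of the nonlinear terms, apply Lemma~\ref{lem:flux} to
\[
 \varpi=\sum_\lambda\pm\la\lambda\ra^{2s}\lambda^{-2}|\xi_h|^2P_\lambda(\xi)^2,
\]
choosing the signs at each time. This symbol vanishes on the axis. So \eqref{second} gives $G^2\lesssim E^2+Z(E^2+G^2)$, and the last assertion follows.
\end{proof}

\subsection{Dispersion of the nonlinear solution}

\begin{lemma}[Strichartz estimate with transport]\label{lem:transport}
Let $f$ have frequency of size $\lambda$ and solve
\[
 (\partial_t+a\cdot\nabla\mp i\Omega\omega(D))f=F
\]
on an interval $J$, where $a$ is real, smooth and bounded. Suppose that $M\ge1$, $\Omega|J|\le M$ and $\|\nabla a\|_{L^1(J)L^\infty}\lesssim1/M$. Then
\[
 \|f\|_{L^2(J)L^\infty}\lesssim\lambda^{3/2}\Omega^{-1/2}\log^{1/2}(2+M)\big(\|f\|_{L^\infty(J)L^2}+\|F\|_{L^1(J)L^2}\big).
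\]
\end{lemma}

\begin{proof}
Rescale to $\lambda=1$. For bounded $M$ the result follows from Bernstein's inequality, so let $M$ be large. Take a partition of unity $\chi_j$ at scale $M$ at the initial time, and transport it by $a$. The flow is uniformly bi-Lipschitz. Thus the supports have bounded overlap, $|\nabla\chi_j|\lesssim1/M$, and $\chi_j(t)$ is supported within distance $CM$ of a trajectory $x_j(t)$.

Choose $\widetilde P$ with $\widetilde Pf=f$, and $\widetilde\omega\in C_c^\infty$ equal to $\omega$ on the support of the symbol of $\widetilde P$. The function $f^j=\chi_jf$ satisfies
\[
 (\partial_t+\dot x_j\cdot\nabla\mp i\Omega\widetilde\omega(D))f^j
 =\chi_jF+(a(t,x_j)-a)\cdot\nabla f^j\mp i\Omega[\widetilde\omega(D),\chi_j]f .
\]
Since $\sum_j|\chi_j(x)-\chi_j(y)|^2\lesssim|x-y|^2/M^2$, the $\ell^2_jL^2$ norm of the right side is at most
\[
 C\big(\|F\|_2+(M\|\nabla a\|_\infty+\Omega/M)\|f\|_2\big).
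\]
The coefficient of $\|f\|_2$ has bounded integral over $J$. Translate by $x_j(t)$, and apply \eqref{S2} and Duhamel's formula to $\widetilde Pf^j$. By Minkowski's inequality, the $\ell^2_jL^2(J)L^\infty$ norm of $\widetilde Pf^j$ obeys the desired bound. Finally $f^j=\widetilde Pf^j+[\chi_j,\widetilde P]f$, so
\[
 \|f\|_\infty\lesssim\sup_j\|f^j\|_\infty\le\sup_j\|\widetilde Pf^j\|_\infty+CM^{-1}\|f\|_\infty .
\]
The last term is absorbed.
\end{proof}

\begin{proposition}\label{prop:Z}
If $Z\le c_0$ and $\lambda_*^{-\delta}E\le1$, then $Z\lesssim\Omega^{-\theta}(\log\Omega)^{3/2}E$.
\end{proposition}

\begin{proof}
By \eqref{trivial}, the frequencies $\lambda<\Omega^{-1}$ and $\lambda>\lambda_*$ contribute $O(\Omega^{-\bar\theta}E)$. There remain $O(\log\Omega)$ values of $\lambda$. For each of them we show that $Z_\lambda\lesssim\Omega^{-\theta}(\log\Omega)^{1/2}E$.

\smallskip\noindent\emph{Choice of the time step.}
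Put
\begin{gather*}
 N=\Omega\lambda^{-2\alpha},\qquad K=K_\lambda=\min\{\la\lambda\ra,N^{1/(2-\alpha)}\}^{1-\alpha},\qquad M=N/K,\\
 \rho=\lambda/M,\qquad\gamma_\lambda=\la\lambda\ra^{1-\alpha}\lambda^{3/2}(K/\Omega)^{1/2}.
\end{gather*}
Then $K,M\ge1$, and
\begin{equation}\label{choice}
 (\lambda/\la\rho\ra)^{1-\alpha}\le K,\qquad
 \gamma_\lambda\la\lambda\ra^{-s}\lesssim\Omega^{-\theta},\qquad
 \lambda^{1-2\alpha}\gamma_\lambda\le\mu^{1-2\alpha}\gamma_\mu\quad(\lambda\le\mu\le\lambda_*).
\end{equation}
The first inequality holds because $\lambda/\la\rho\ra\le\min\{\lambda,M\}$ and $K$ equals $\la\lambda\ra^{1-\alpha}$ or $M^{1-\alpha}$. The third follows from $K_\lambda\le(\mu/\lambda)K_\mu$ and $s_c\ge1/2$. The second is clear for $\lambda\le1$. For $1\le\lambda\le\lambda_*$, its left side is comparable to
\[
 \lambda^{-\delta}\max\{\Omega\lambda^{-1-\alpha},N^{1/(2-\alpha)}\}^{-1/2}.
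\]
This is a piecewise power of $\lambda$. Its maximum is attained at one of $\lambda=1$, $\Omega^{1/(2+\alpha)}$, $\lambda_*$, where it equals $\Omega^{-1/2}$, $\Omega^{-(2\delta+1)/(4+2\alpha)}$, $\Omega^{-\delta/(2\alpha)}$ respectively.

By \eqref{trivial}, $Z_\lambda\lesssim M^{1/2}\gamma_\lambda\la\lambda\ra^{-s}E$. We may therefore assume that $M$ is large.

\smallskip\noindent\emph{Reduction to a forcing estimate.}
Let $a=\sum_{\mu\le\rho}u_\mu$ and $f=\PP_\pm\Gamma^ku_\lambda$, $k\in\{0,1\}$. Define $F$ by the equation in Lemma~\ref{lem:transport}. For $I\in\mathcal I_\lambda$ and $\mu\lesssim\lambda$ we have $\|u_\mu\|_{L^2(I)L^\infty}\lesssim\la\mu\ra^{\alpha-1}Z_\mu$. Hence, by \eqref{choice},
\[
 \|\nabla a\|_{L^1(I)L^\infty}\lesssim\lambda^{-\alpha}\rho\la\rho\ra^{\alpha-1}Z\lesssim K/M .
\]
Divide $I$ into $O(K)$ intervals of length at most $M/\Omega$, each carrying at most the fraction $1/K$ of both $\|\nabla a\|_{L^1(I)L^\infty}$ and $\|F\|_{L^1(I)L^2}$. Apply Lemma~\ref{lem:transport} on each and sum the squares. Since $M\le\Omega^3$,
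\begin{equation}\label{onI}
 \la\lambda\ra^{1-\alpha}\|f\|_{L^2(I)L^\infty}\lesssim(\log\Omega)^{1/2}\gamma_\lambda\big(\|f\|_{L^\infty(I)L^2}+K^{-1}\|F\|_{L^1(I)L^2}\big).
\end{equation}
We take the $\ell^\infty$ norm over $I\in\mathcal I_\lambda$ when $k=0$, and the $\ell^2$ norm when $k=1$. All bounds below refer to these sequence norms. By Lemma~\ref{lem:second}, $\|f\|_{L^\infty(I)L^2}$ is $O(\la\lambda\ra^{-s}E)$. The same holds for $\|\Lh^{2\alpha}f\|_{L^1(I)L^2}$, the dissipative part of $F$. Set $d_\mu(t)=\lambda^{-k\alpha}\|\Lh^{k\alpha}\widetilde u_\mu\|_2$. For both values of $k$, $\|d_\mu\|_{L^2(I)}$ is $O(\lambda^{-\alpha}\la\mu\ra^{-s}E)$.

\smallskip\noindent\emph{Low--high terms.}
For $k=0$, the interactions with a factor of frequency at most $\rho$ contribute
\[
 -[\PP_\pm P_\lambda,a\cdot\nabla]\widetilde u_\lambda-\PP_\pm P_\lambda(\widetilde u_\lambda\cdot\nabla a)
\]
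to $F$. The other interactions with both frequencies $\lesssim\lambda$ are written in divergence form. For $k=1$, apply $\lambda^{-1}\nabla_h$ to the equation for $k=0$ and use Leibniz' rule. The kernel bound for the commutator shows that all these terms are bounded in $L^2$ by
\[
 C\sum_{\mu\lesssim\lambda}\big(c_\mu\|u_\mu\|_\infty d_\lambda+k\mu\|\Gamma u_\mu\|_\infty\|\widetilde u_\lambda\|_2\big),
 \qquad c_\mu=\begin{cases}\mu,&\mu\le\rho,\\ \lambda,&\mu>\rho.\end{cases}
\]
By \eqref{choice}, $c_\mu\la\mu\ra^{\alpha-1}\le\lambda\la\rho\ra^{\alpha-1}\le\lambda^\alpha K$. The first term therefore contributes $O(KZ\la\lambda\ra^{-s}E)$ to $\|F\|_{L^1(I)L^2}$. The second contributes $O(Z\la\lambda\ra^{-s}E)$, because $\mu\lambda^{-\alpha}\lesssim\la\mu\ra^{1-\alpha}$ and $Z_\mu$ controls $\Gamma u_\mu$ on all of $[0,T]$.

\smallskip\noindent\emph{High--high terms.}
The interactions of two blocks of frequency comparable to $\mu\gg\lambda$ are bounded in $L^2$ by
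\[
 C\lambda\min\{\|\widetilde u_\mu\|_\infty,\lambda^{3/2}\|\widetilde u_\mu\|_2\}\,d_\mu .
\]
For $k=0$ this follows from H\"older's and Bernstein's inequalities. For $k=1$, split both factors smoothly at horizontal frequency $\lambda$. Distribute $\nabla_h$ when both are low, and otherwise use that $\lambda^{-1}\nabla_hP_\lambda$ is bounded.

For $\mu>\lambda_*$ use the second entry of the minimum. The total contribution is $O(\lambda^{s_c}\lambda_*^{-2s}E^2)=O(\la\lambda\ra^{-s}E)$. For $\mu\le\lambda_*$ use the first entry, and cover $I$ by $O((\mu/\lambda)^{2\alpha})$ intervals of $\mathcal I_\mu$. After multiplication by $\gamma_\lambda$, the contribution is at most a constant times
\[
 \gamma_\lambda\lambda^{1-2\alpha}\mu^\alpha\la\mu\ra^{\alpha-1-s}\widetilde Z_\mu E
 \le\gamma_\mu\la\mu\ra^{-s}\widetilde Z_\mu E\lesssim\Omega^{-\theta}\widetilde Z_\mu E ,
\]
by \eqref{choice}. Sum in $\mu$ and insert all the bounds into \eqref{onI}.
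\end{proof}

\subsection{A modified energy}

\begin{proposition}\label{prop:energy}
Let $\epsilon=\Omega^{-\bar\theta}E\log\Omega$. If $Z\le c_0$, then
\[
 \|u(T)\|_{H^s}^2+2\|u\|_{\cD^s}^2\le\|u_0\|_{H^s}^2+C(Z+\epsilon+\epsilon^2)E^2 .
\]
\end{proposition}

\begin{proof}
Summation over dyadic frequencies gives
\begin{equation}\label{sums}
 \frac1\Omega\sum_{\mu\lesssim\lambda_*}\mu^{5/2}\|u_\mu\|_X
 +\frac1{\sqrt\Omega}\sum_{\mu\lesssim\lambda_*}\mu^{5/2-\alpha}\|u_\mu\|_X
 +\sum_{\mu\gtrsim\lambda_*}\mu^{s_c}\|u_\mu\|_X+\lambda_*^{-\delta}E\lesssim\epsilon .
\end{equation}
By Lemma~\ref{lem:flux}, $\frac12\frac d{dt}\|u\|_{H^s}^2+\|\Lh^\alpha u\|_{H^s}^2=\cT_m(u)$ with $m\in\Sigma_1$. Let $\varphi$ be a smooth radial cutoff, equal to one for $|\xi|\le1$ and to zero for $|\xi|\ge2$. Put
\[
 m_\sharp=m\prod_{j=1}^3\big(1-\varphi(\eta_j/\lambda_*)\big),\qquad m_\flat=m-m_\sharp .
\]
Both symbols lie in $\Sigma_1$. Since $|m_\sharp|\lesssim\la\lambda\ra^{2s}\mu^{1-\alpha}\kappa^\alpha$, estimates \eqref{prod2} and \eqref{sums} give $\int|\cT_{m_\sharp}(u)|\,dt\lesssim\epsilon E^2$.

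\smallskip\noindent\emph{The correction.}
Let $\mathsf Ja=e_3\times a$, and let $\pi$ be the projection onto horizontal vectors. On trilinear forms of horizontal vectors define
\[
 (\mathcal J\beta)[a_1,a_2,a_3]=\beta[\mathsf Ja_1,a_2,a_3]+\beta[a_1,\mathsf Ja_2,a_3]+\beta[a_1,a_2,\mathsf Ja_3].
\]
The eigenvalues of $\mathcal J$ are $\pm i$ and $\pm3i$, so it is invertible. Let $m_\flat^h$ be the restriction of $m_\flat$ to horizontal vectors, and set
\[
 b(\eta)[a_1,a_2,a_3]=(\mathcal J^{-1}m_\flat^h)(\eta)[\pi\mathsf P(\eta_1)a_1,\pi\mathsf P(\eta_2)a_2,\pi\mathsf P(\eta_3)a_3].
\]
Then $b\in\Sigma_1$, and $b=0$ when all three frequencies exceed $2\lambda_*$. For divergence-free $u$,
\[
 \cT_{m_\flat}(u)-3\cT_b(\mathsf Ju,u,u)=\cT_r(u),
\]
where $r$ is the symmetric symbol of the left side, with $\mathsf P(\eta_j)$ inserted in each argument. If every $\mathsf P(\eta_j)$ occurring in $r$ outside $m_\flat$ is replaced by $\pi$, the result is $m_\flat^h-\mathcal J\mathcal J^{-1}m_\flat^h=0$. Thus each term of $r$ contains an entry of $m_\flat$ and a factor $\mathsf P(\eta_j)-\pi$. Both vanish on $\mathcal A$, so $r\in\Sigma_2$. The equation now gives
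\begin{multline}\label{modified}
 \frac d{dt}\Big(\frac12\|u\|_{H^s}^2+\frac1\Omega\cT_b(u)\Big)+\|\Lh^\alpha u\|_{H^s}^2\\
 =\cT_{m_\sharp}(u)+\cT_r(u)-\frac3\Omega\cT_b(\Lh^{2\alpha}u,u,u)-\frac3\Omega\cT_b(u\cdot\nabla u,u,u).
\end{multline}
By Lemma~\ref{lem:second}, $\int|\cT_r(u)|\,dt\lesssim ZE^2$.

We have $|b|\lesssim\la\lambda\ra^{2s}\mu$ and $\kappa^{2\alpha}\lesssim\sum_{j<k}|\eta_{j,h}|^\alpha|\eta_{k,h}|^\alpha$. Put the Fourier transform of the lowest-frequency factor in $L^1$ and use the first sum in \eqref{sums}. This bounds both $\Omega^{-1}|\cT_b(u)|$ and the time integral of the third term on the right of \eqref{modified} by $C\epsilon E^2$. It remains to treat the quartic term.

\smallskip\noindent\emph{Cancellation in the quartic term.}
Let $\eta_0+\eta_1+\eta_2+\eta_3=0$, where $\eta_0$ is the frequency of the transporting field, and write $a=\widehat u(\eta_0)$. Let $b^{(j)}$ be the value of $b$ at $(\eta_1,\eta_2,\eta_3)$ with $\eta_j$ replaced by $\eta_j+\eta_0$. Since $a\cdot\eta_0=0$, the quartic symbol is a constant multiple of
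\[
 q=\sum_{j=1}^3(a\cdot\eta_j)b^{(j)}=q_1+q_2,\qquad q_j=(a\cdot\eta_j)(b^{(j)}-b^{(3)}).
\]
By symmetry assume $|\eta_1|\le|\eta_2|\le|\eta_3|$. Let $n_1\le n_2$ be the two smallest of the four moduli; they are $|\eta_1|$ and $\min\{|\eta_0|,|\eta_2|\}$ in some order. The two largest are comparable to $\lambda=|\eta_3|$. We claim that
\begin{equation}\label{q}
 |q_1|\lesssim|a|\la\lambda\ra^{2s}|\eta_1|\min\{|\eta_0|,|\eta_2|\},\qquad
 |q_2|\lesssim|a|\la\lambda\ra^{2s}|\eta_1|\min\{|\eta_0|,|\eta_2|,\kappa\}.
\end{equation}
Indeed, $b^{(1)}$ and $b^{(3)}$ share the argument $\eta_2$, so each is $O(\la\lambda\ra^{2s}|\eta_2|)$. By \eqref{symbol}, their difference is also $O(\la\lambda\ra^{2s}|\eta_0|)$. This proves the first bound. Similarly, $b^{(2)}$ and $b^{(3)}$ are $O(\la\lambda\ra^{2s}|\eta_1|)$. If $|\eta_0|\ll|\eta_2|$, then $|\eta_2|\sim\lambda$, and \eqref{symbol} improves the bound for their difference by the factor $|\eta_0|/\lambda$. In either case \eqref{null} gives the second bound.

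\smallskip\noindent\emph{Summation of the quartic term.}
We distinguish three regions. Let $\widehat g=\la\xi\ra^s|\widehat u|$.

If $n_2\le4\lambda_*$, use $|q|\lesssim|a|\la\lambda\ra^{2s}n_1n_2$. Pair each low-frequency factor with one copy of $g$ and apply \eqref{prod2} twice. Including the factor $\Omega^{-1}$, we obtain $E^2$ times the square of the second sum in \eqref{sums}.

Suppose that $n_1\le2\lambda_*$ and $n_2>4\lambda_*$. If $n_1=|\eta_0|$, every $b^{(j)}$ vanishes. If $n_1=|\eta_1|$, then $b^{(1)}=0$, and \eqref{null} gives $|q_1|\lesssim|a|\la\lambda\ra^{2s}n_1\min\{n_1,\kappa\}$. Together with \eqref{q}, this yields $|q|\lesssim|a|\la\lambda\ra^{2s}n_1n_2^{1-\alpha}\kappa^\alpha$. Bound $\kappa$ by the sum of the horizontal moduli of the three frequencies other than $n_2$. With $\widehat f=|\xi|1_{|\xi|\le2\lambda_*}|\widehat u|$ and $\widehat h=|\xi|^{1-\alpha}1_{|\xi|>4\lambda_*}|\widehat u|$, the contribution is at most
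\[
 C\Omega^{-1}\|hg\|_{L^2L^2}\big(\|f\,\Lh^\alpha g\|_{L^2L^2}+\|g\,\Lh^\alpha f\|_{L^2L^2}\big)\lesssim\epsilon^2E^2 .
\]
Here we used \eqref{prod2}, Bernstein's inequality, and the first and third sums in \eqref{sums}.

Finally, suppose that $n_1>2\lambda_*$. Then $b^{(j)}\ne0$ forces $|\eta_0+\eta_j|\le2\lambda_*$. In that case $|a\cdot\eta_j|\lesssim\lambda_*|a|$ and $|b^{(j)}|\lesssim\lambda_*\la\eta_k\ra^s\la\eta_l\ra^s$, where $\{j,k,l\}=\{1,2,3\}$. Now let $\widehat h=1_{|\xi|>2\lambda_*}|\widehat u|$. By \eqref{prod2}, the contribution is at most
\[
 C\Omega^{-1}\lambda_*^2\|P_{\lesssim\lambda_*}(h^2)\|_{L^2L^2}\|P_{\lesssim\lambda_*}(g^2)\|_{L^2L^2}
 \lesssim\Omega^{-1}\lambda_*^{5-2\alpha-2s}E^4=\lambda_*^{-2\delta}E^4\lesssim\epsilon^2E^2 .
\]
Integrating \eqref{modified} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}\label{subsec:close}

First let $u_0\ne0$ belong to every Sobolev space. The conditions $E\le4\|u_0\|_{H^s}$ and $Z\le c_0$ hold for small $T$. As long as they hold, the hypothesis of the theorem gives $\epsilon\lesssim c$, and Proposition~\ref{prop:Z} gives $Z\lesssim c$. For small $c$, Proposition~\ref{prop:energy} then gives \eqref{bound}, so that $E\le3\|u_0\|_{H^s}$. Both conditions improve, and \eqref{bound} holds throughout the lifespan of the classical solution. For $k\ge s$, estimate \eqref{flux} at order $k$ and Young's inequality give
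\[
 \frac d{dt}\|u\|_{H^k}^2\le C_k\|\Lh^{\alpha/2}u\|_{H^s}^4\|u\|_{H^k}^2 .
\]
The integral of the coefficient is at most $C_kE^4$. Hence the classical solution is global.

For general $u_0$, truncate its Fourier transform and use (a). We obtain \eqref{bound} on the maximal interval $[0,T_*)$. Suppose that $T_*<\infty$. Apply Lemma~\ref{lem:flux} and \eqref{flux} to finite sums $\sum\pm\la\lambda\ra^{2s}P_\lambda(\xi)^2$, with signs depending on time. This gives
\[
 \sum_\lambda\la\lambda\ra^{2s}\int_0^{T_*}\Big|\frac d{dt}\|u_\lambda\|_2^2\Big|\,dt<\infty .
\]
The high-frequency tails of $u(t)$ in $H^s$ are therefore uniformly small. Since $\partial_tu$ is bounded in $H^{s-2}$, the function $u(t)$ converges in $H^s$ as $t\uparrow T_*$. By (a) it extends beyond $T_*$, a contradiction.\qed

\section{Convergence to the linear flow}\label{sec:rate}

We return to the full range \eqref{range}. Let $\|u\|_{X^s}\le E$, $v=S_\Omega u_0$ and $w=u-v$. We measure $w$ with the multiplier
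\[
 W=|D|^{-1/2}\la D\ra^{s-1/2}\quad(\alpha<1),\qquad W=\la D\ra^{s-1}\quad(\alpha=1),
\]
and write $W(\lambda)$ for its symbol at $|\xi|=\lambda$. When $\alpha=1$, transport by very low frequencies needs an additional norm. We set
\[
 \cL(f)=0\quad(\alpha<1),\qquad\cL(f)=\sum_{\mu\le1}\mu^{-5/6}\|f_\mu\|_{L^3L^6}\quad(\alpha=1).
\]

\subsection{The error of the linear flow}

\begin{lemma}\label{lem:forcing}
One has $\|W(v\cdot\nabla v)\|_{X^*}\lesssim\Omega^{-1/2}\|u_0\|_{H^s}^2$.
\end{lemma}

\begin{proof}
Let $f,g$ be solutions of the linear system with horizontal frequencies $\lesssim\kappa$. We first show that
\begin{equation}\label{star}
 \|W(f\cdot\nabla g)\|_{L^2L^2}\lesssim\Omega^{-1/2}\kappa^\alpha\|f(0)\|_{H^s}\|g(0)\|_{H^s}.
\end{equation}
Consider $P_{\lambda_3}(f_{\lambda_1}\cdot\nabla g_{\lambda_2})$. Let $\mu$ and $\lambda$ be the smallest and the largest $\lambda_j$. Use one of the identities
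\[
 f\cdot\nabla g=f_h\cdot\nabla_hg+(\dv_hQf)\partial_3g=\dv_h(f_h\otimes g)+\partial_3\big((\dv_hQf)g\big),
\]
the second if $\lambda_3=\mu$ and the first otherwise. Each term is a product of damped waves, and its derivatives cost at most $C\lambda\lambda_1^{-1}\min\{\mu,\kappa\}$. Lemma~\ref{lem:bilinear} bounds the block by
\[
 C\Omega^{-1/2}\kappa^\alpha\lambda\mu^{3/2-\alpha}\|f_{\lambda_1}(0)\|_2\|g_{\lambda_2}(0)\|_2 .
\]
When $\lambda_3\sim\lambda$, sum using orthogonality, $\lambda W(\lambda)\le\la\lambda\ra^s$ and $s>3/2-\alpha$. When $\lambda_3\ll\lambda$, use
\[
 \sum_{\mu\lesssim\lambda}W(\mu)\lambda\mu^{3/2-\alpha}\lesssim W(\lambda)\lambda^{5/2-\alpha}\lesssim\la\lambda\ra^{2s}.
\]
This proves \eqref{star}.

Now decompose $v=\sum v^\kappa$ dyadically in the horizontal frequency. The products of $v^\kappa$ with $v^{\ll\kappa}$, in either order, have horizontal frequency comparable to $\kappa$. By \eqref{star}, after application of $W$ their pairings with $\phi$ sum to at most
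\[
 C\Omega^{-1/2}\|u_0\|_{H^s}\sum_\kappa\|u_0^\kappa\|_{H^s}\,\kappa^\alpha\|\widetilde\phi^\kappa\|_{L^2L^2}\lesssim\Omega^{-1/2}\|u_0\|_{H^s}^2\|\phi\|_\cD .
\]
If $\kappa'\sim\kappa$, apply \eqref{star} on successive intervals of length $\kappa^{-2\alpha}$, and use that $v^\kappa$ decays like $e^{-c\kappa^{2\alpha}t}$. We obtain
\[
 \|W(v^\kappa\cdot\nabla v^{\kappa'})\|_{L^1L^2}\lesssim\Omega^{-1/2}\|u_0^\kappa\|_{H^s}\|u_0^{\kappa'}\|_{H^s}.
\]
These terms are summable by Cauchy--Schwarz.
\end{proof}

\subsection{A difference estimate that is global in time}

Write $\|g\|_\star=\|g\|_{\cV^s}+\|g\|_{\cD^s}$.

\begin{lemma}\label{lem:diff}
For real divergence-free $a$ and $w$, on any time interval,
\begin{align}
 \int|\la a\cdot\nabla w,W^2w\ra|\,dt&\lesssim\|a\|_\star\|Ww\|_X^2,\label{D1}\\
 \|W(w\cdot\nabla g)\|_{X^*}&\lesssim\|g\|_\star\|Ww\|_X+\|g\|_{X^s}\cL(w).\label{D2}
\end{align}
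If $\alpha=1$, then also
\begin{equation}\label{D3}
 \|W(P_{\le1}a\cdot\nabla g)\|_{X^*}\lesssim\cL(a)\|g\|_{X^s}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with \eqref{D3}. For $\mu\le1$,
\[
 \la a_\mu\cdot\nabla g,\phi\ra=\int(a_{\mu,h}\cdot\nabla_hg)\cdot\phi-Qa_\mu\cdot\nabla_h(\partial_3g\cdot\phi).
\]
By Bernstein's inequality, $a_\mu$ and $Qa_\mu$ are bounded in $L^\infty_3L^6_h$ by $C\mu^{-5/6}\|a_\mu\|_6$. Since $\dot H^{1/3}\subset L^3$ in the plane, the pairing is at most
\[
 C\mu^{-5/6}\|a_\mu\|_6\big(\|\nabla_hg\|_{H^1}\|\Lh^{1/3}\phi\|_2+\|\Lh^{1/3}g\|_{H^1}\|\nabla_h\phi\|_2\big).
\]
Apply this to the inhomogeneous dyadic blocks of $g$ and $W\phi$, of which only neighbors interact. Sum over the blocks by Cauchy--Schwarz. Then integrate in time with exponents $(3,2,6)$, using $\|\Lh^{1/3}\phi\|_{L^6L^2}\le\|\phi\|_X$. This proves \eqref{D3}. In proving \eqref{D2} for $\alpha=1$, we may therefore assume that $w$ has frequencies $\gtrsim1$.

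For \eqref{D2}, test $w\cdot\nabla g$ against $W^2z$ with $\|Wz\|_X\le1$. For \eqref{D1}, symmetrize in the two copies of $w$, which gives the symbol
\[
 \tfrac12\big(\widehat a(\eta_1)\cdot\eta_2\big)\big(W(|\eta_3|)^2-W(|\eta_2|)^2\big).
\]
In both cases one factor, $a$ or $g$, carries the weight $\la\xi\ra^s$, and the other two carry the weight $W$. We apply \eqref{tri} with the factor of lowest frequency $\mu$ in the first position. By \eqref{null} and \eqref{null3}, the symbol is at most $C\mu^{1-\alpha}\kappa^\alpha$ times the following quantity.
\begin{itemize}
\item $W(\lambda)^2$, if the lowest factor is $a$ or $g$. This suffices because $\varrho(\mu)\le\la\mu\ra^s$.
\item $\lambda\mu^{-1}W(\lambda)^2$, if the lowest factor is the transporting field $w$ in \eqref{D2}. This suffices because $\lambda W(\lambda)\le\la\lambda\ra^s$ and $\varrho(\mu)\lesssim\mu W(\mu)$. For $\alpha=1$ the last inequality uses $\mu\gtrsim1$.
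\item $W(\lambda)^2+W(\mu)^2$ in the remaining cases. This suffices because $\varrho(\mu)/W(\mu)\lesssim\la\lambda\ra^s/W(\lambda)$ and $\varrho(\mu)W(\mu)\lesssim\la\lambda\ra^sW(\lambda)$. The last inequality uses $s\ge s_c\ge1/2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}(i)}

We show that, for $\Omega\ge R_0(E)$,
\begin{equation}\label{main}
 \mathcal N:=\|Ww\|_X+\cL(w)\le C(E)E^2\Omega^{-1/2},
\end{equation}
where $C(E)$ is nondecreasing. Work first on $[0,T]$. Duhamel's formula gives $|\widehat w(t,\xi)|\lesssim T|\xi|E^2$, so $\mathcal N$ is finite. The product map $H^s\times H^s\to H^{s-1}$ is bounded, which justifies the energy identity for $Ww$. The nonlinear term in the equation for $w$ is
\[
 u\cdot\nabla u=v\cdot\nabla v+u\cdot\nabla w+w\cdot\nabla v .
\]
Divide $[0,T]$ into $O(1+E^4)$ intervals $I$ on which $\|u\|_\star+\|v\|_\star$ is below a small fixed constant. Let $t_I$ be the left endpoint of $I$. Lemmas~\ref{lem:forcing} and~\ref{lem:diff} give
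\[
 \|Ww\|_{X(I)}\lesssim\|Ww(t_I)\|_2+E^2\Omega^{-1/2}+E\cL(w).
\]
Iterating from $w(0)=0$, we obtain
\begin{equation}\label{iter}
 \|Ww\|_X\le C(E)\big(E^2\Omega^{-1/2}+E\cL(w)\big).
\end{equation}
This proves \eqref{main} on $[0,T]$ when $\alpha<1$.

Let $\alpha=1$. By \eqref{S3},
\[
 \cL(v)\lesssim E,\qquad\cL(w)\lesssim\Omega^{-1/3}\sup_{\mu\le1}\|P_\mu(v\cdot\nabla v+w\cdot\nabla u+v\cdot\nabla w)\|_{X^*}.
\]
The first two terms are bounded by Lemma~\ref{lem:forcing} and \eqref{D2}. Only frequencies $\lesssim1$ of $w$ enter $P_\mu(P_{\le1}v\cdot\nabla w)$, so \eqref{D3} bounds this term by $CE\|Ww\|_X$. In the rest of $P_\mu(v\cdot\nabla w)$, the frequency of $v$ is comparable to the largest one, and the symbol is $O(\kappa)$. Apply \eqref{tri} with the test function in the first position. The frequencies of $v$ and $w$ satisfy $\la\eta_2\ra\sim\la\eta_3\ra$ and $2s-1>0$, so we again obtain $CE\|Ww\|_X$. Hence
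\[
 \cL(w)\lesssim\Omega^{-1/3}\big(E^2\Omega^{-1/2}+E\mathcal N\big).
\]
Together with \eqref{iter}, this gives \eqref{main} on $[0,T]$ for large $\Omega$.

All constants are independent of $T$, so \eqref{main} holds globally. Since $W(\lambda)\ge\la\lambda\ra^{s-1}$, the theorem follows for $\sigma\le s-1$. For $s-1<\sigma\le s$, interpolate with $\|w\|_{X^s}\lesssim E$.\qed

\section{Sharpness of the threshold and of the rate}\label{sec:sharp}

\subsection{Amplification by a columnar vortex}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\lambda\in\{1,\Omega^{1/(2\alpha)}\}$ and $0<\epsilon<1$. Put $N=\Omega\lambda^{-2\alpha}\ge1$ and $L=N/\epsilon$. We seek
\[
 u(t,x)=\epsilon^{-1}\lambda^{2\alpha-1}V(\tau,y,z),\qquad
 \tau=\epsilon^{-1}\lambda^{2\alpha}t,\quad y=\lambda x_h,\quad z=\lambda x_3/L .
\]
With $\nabla_L=(\nabla_y,L^{-1}\partial_z)$, system \eqref{NSC} becomes
\begin{equation}\label{scaled}
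 \partial_\tau V+V\cdot\nabla_LV+\epsilon\Lh^{2\alpha}V+\epsilon N\,e_3\times V+\nabla_Lp=0,\qquad\nabla_L\cdot V=0 .
\end{equation}
Let $(r,\varphi)$ be polar coordinates in $y$, and let $y^\perp=(-y_2,y_1)$. Choose nonzero real $\chi\in C_c^\infty(\R)$ and $A,g\in C_c^\infty((1,2))$, with $A'\ne0$ on the support of $g$. Define
\[
 \Theta=\chi(z)g(r)\sin\big(\varphi-\tau\chi(z)A(r)\big),\qquad
 U=\big((\chi A-L^{-1}\partial_z\Theta)\,y^\perp,\ \partial_\varphi\Theta\big).
\]
Then $U$ is smooth and compactly supported, and $\nabla_L\cdot U=0$. Let $U^0$ be obtained by dropping the term containing $L^{-1}$. Its horizontal part is steady, and $(\partial_\tau+U_h^0\cdot\nabla_y)U_3^0=0$. The fields $U_h^0\cdot\nabla_yU_h^0=-\chi^2A^2y$ and $e_3\times U^0=-\chi A\,(y,0)$ are horizontal gradients of functions in $C_c^\infty$.

Fix $T$ and an integer $k\ge\max\{3,s\}$. It follows that $U$ solves \eqref{scaled} on $[0,T]$, for a suitable pressure, with an error in $H^k$ of size
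\[
 O_T(\epsilon+L^{-1}+\epsilon NL^{-1})=O_T(\epsilon).
\]
Let $V$ be the classical solution with $V(0)=U(0)$. In the $H^k$ energy estimate for $V-U$ in the variables $(y,z)$, the pressure and Coriolis terms drop out and the dissipation has a favorable sign. The transport field $(V_h,L^{-1}V_3)$ is divergence-free. Hence, uniformly in $L\ge1$ and $N$,
\[
 \frac d{d\tau}\|V-U\|_{H^k}\le C_T(1+\|V-U\|_{H^k})\|V-U\|_{H^k}+C_T\epsilon .
\]
For small $\epsilon$, the solution exists on $[0,T]$ and $\|V-U^0\|_{H^k}\le C_T\epsilon$.

If $\chi(z)\ne0$, the function $U_3^0(\tau,\cdot,z)$ has constant nonzero $L^2$ norm and is supported in a fixed disc. It tends weakly to zero as $\tau\to\infty$, by the Riemann--Lebesgue lemma. Rellich's theorem and Fatou's lemma give $\|\Lh^sU_3^0(\tau)\|_2\to\infty$. On the other hand, a change of variables shows that
\[
 a\|\Lh^sV(\tau)\|_2\le\|u(t)\|_{H^s}\le a\|V(\tau)\|_{H^s},\qquad a=\epsilon^{-3/2}\lambda^\delta N^{1/2}.
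\]
Choose $T$ large and then $\epsilon$ small, both independently of $\Omega$ and $\lambda$. The norm is then amplified by at least $B$ at $\tau=T$. Finally, $\lambda^\delta N^{1/2}$ equals $\Omega^{1/2}$ or $\Omega^{\delta/(2\alpha)}$ for the two values of $\lambda$. Take the smaller.
\end{proof}

\subsection{Lower bounds for the rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\textup{(ii)}]
Fix a Schwartz function $\chi\ge0$ on $\R$ with $\chi(0)=1$ and spectrum in $[-1,1]$. Fix a nonzero real radial Schwartz function $\psi$ on $\R^2$ with spectrum in $\{1\le|\xi_h|\le2\}$. Set $U=(\nabla^\perp\psi,\partial_1\psi)$. Then $U_h\cdot\nabla_hU_3=-r^{-1}\psi'(r)^2\sin\varphi$ does not vanish identically. Put
\[
 f^0=\Omega^{-1/2}\chi(x_3/\Omega)U(x_h),\qquad f=S_\Omega\PP f^0 .
\]
We have $\|f^0\|_2\sim1$ and $\|\widehat{f^0}\|_1\sim\Omega^{-1/2}$. On the spectrum of $f^0$, $|\xi_3|\le\Omega^{-1}$ and $\Omega\omega=O(1)$. Therefore
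\begin{equation}\label{frozen}
 |\widehat f(t)-\widehat{f^0}|\lesssim(t+\Omega^{-1})|\widehat{f^0}|,\qquad0\le t\le1 .
\end{equation}

The data below have $H^s$ norm $O(\varepsilon)$; the constant is absorbed by renaming $\varepsilon$. By (b) and \eqref{main}, the solutions are global and $\mathcal N\lesssim\varepsilon^2\Omega^{-1/2}$. For $t_0\in(0,1)$ and a test field $\phi^0$, put
\[
 \phi(t)=e^{-(t_0-t)\Lh^{2\alpha}}e^{-t\Omega\PP(e_3\times\cdot)}\PP\phi^0,\qquad0\le t\le t_0 .
\]
This solves the adjoint linear equation, so
\begin{equation}\label{dual}
 \la w(t_0),\phi(t_0)\ra=-\int_0^{t_0}\big(\la v\cdot\nabla v,\phi\ra+\la w\cdot\nabla u,\phi\ra-\la w,v\cdot\nabla\phi\ra\big)\,dt .
\end{equation}
In both examples we choose $t_0$ small, then $\varepsilon$ small, and then $\Omega$ large.

\smallskip\noindent\emph{Self-interaction of a column.}
Take $u_0=\varepsilon\PP f^0$. Its spectrum lies in $\{|\xi|\le3,\ |\xi_h|\ge1\}$. Let $\phi^0=\Omega^{-1/2}\chi(x_3/\Omega)k(x_h)e_3$, where $k$ is a real Schwartz function with spectrum in a fixed annulus and $\int k\,U_h\cdot\nabla_hU_3=1$. Then $\phi$ satisfies the analogue of \eqref{frozen} with $t_0$ on the right. Hence
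\[
 \la v\cdot\nabla v,\phi\ra=\varepsilon^2\Omega^{-1/2}\Big(\int\chi^3+O(t_0+\Omega^{-1})\Big).
\]
By \eqref{D2}, the second term in \eqref{dual} contributes $O(\varepsilon^3\Omega^{-1/2})$. The third contributes $O(\varepsilon^3\Omega^{-1})$. Since $\|\phi(t_0)\|_{H^{-\sigma}}\lesssim1$, we obtain $\|w(t_0)\|_{H^\sigma}\gtrsim\varepsilon^2\Omega^{-1/2}$ for every $\sigma$.

\smallskip\noindent\emph{Vertical transport of a short wave.}
Let $\lambda=\Omega^{1/2}$, and set
\[
 g^0=\lambda^{-s}\chi(x_3)\sin(\lambda x_3)U_3(x_h)e_1,\qquad
 \phi^0=\chi(x_3)\cos(\lambda x_3)U_3(x_h)^2e_1 .
\]
Take $u_0=\varepsilon\PP(f^0+g^0)$ and $g=S_\Omega\PP g^0$. On the spectra of $g^0$ and $\phi^0$ we have $\xi/|\xi|=\pm e_3+O(\lambda^{-1})$ and $\Omega\omega=\pm\Omega+O(1)$. Thus $\widehat g(t)$ and $\widehat\phi(t)$ are obtained from $\widehat{g^0}$ and $\widehat{\phi^0}$ by the same rotation $e^{-t\Omega\mathsf J}$, up to relative errors $O(t_0+\lambda^{-1})$.

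The spectra of $f\cdot\nabla f$ and $g\cdot\nabla g$ do not meet that of $\phi$. The terms $f_h\cdot\nabla_hg$ and $g\cdot\nabla f$ are $O(\lambda^{-s-1})$ in $L^2$. The common rotation cancels in $\la f_3\partial_3g,\phi\ra$. Using \eqref{frozen} and $\lambda\Omega^{-1/2}=1$, we find
\[
 \la v\cdot\nabla v,\phi\ra=\varepsilon^2\lambda^{-s}\Big(\frac12\int\chi^2\int U_3^4+O(t_0)+o(1)\Big)\qquad(\Omega\to\infty).
\]
By \eqref{D2}, the second term in \eqref{dual} contributes $O(\varepsilon\mathcal N\lambda^{1-s})=O(\varepsilon^3\lambda^{-s})$. The field $f\cdot\nabla\phi$ is bounded in $L^2$ and has frequency of size $\lambda$, so it contributes the same amount. Finally, \eqref{null} gives $\|g\cdot\nabla\phi\|_2\lesssim\lambda^{-s}$, while $\sup_t\|w\|_2\to0$ by part (i). This last term therefore contributes $o(\lambda^{-s})$.

It follows that $|\la w(t_0),\phi(t_0)\ra|\gtrsim\varepsilon^2\lambda^{-s}$. Since $\|\phi(t_0)\|_{H^{-\sigma}}\lesssim\lambda^{-\sigma}$,
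\[
 \|w(t_0)\|_{H^\sigma}\gtrsim\varepsilon^2\Omega^{-(s-\sigma)/2}.
\]
Use the first example for $\sigma\le s-1$ and the second for $s-1<\sigma\le s$.
\end{proof}

\end{document}
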